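# Superconvexity of all orders for hyperbolic heat kernels, with optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that the logarithm of the heat kernel $K$ of $\mathbb H^n$ is convex in $\sigma=\cosh\rho$. We prove that $-\partial_\sigma\log K$ is a Stieltjes function of $1+\sigma$, so that all derivatives of $\log K$ alternate strictly in sign. We also prove that $\log K$ is convex in $\rho^2$, which is the best possible coordinate. Both results hold on every rank one symmetric space of noncompact type and every Damek–Ricci space. On $\mathbb H^n$ we show that each alternating derivative increases with $n$, and we determine its exact range over $t>0$ once the Gaussian term is removed.

## 1. Introduction

Let $X$ be the hyperbolic space $\mathbb H^n$, $n\ge2$, or a Damek–Ricci space. The latter class contains the complex, quaternionic and octonionic hyperbolic spaces, normalized to have curvature in $[-1,-\frac14]$. The radial Laplacian of $X$ is
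$$L=\partial_\rho^2+\Big(\frac p2\coth\frac\rho2+q\coth\rho\Big)\partial_\rho .$$
For $\mathbb H^n$ we have $(p,q)=(0,n-1)$. For a Damek–Ricci space, $p>0$ is even and $q\geq1$ is the dimension of the centre of the underlying H-type algebra.

Write $K=K_{p,q}(t,\rho)$ for the heat kernel, $K_n=K_{0,n-1}$, and $K_1=(4\pi t)^{-1/2}e^{-\rho^2/4t}$. Put
$$\sigma=\cosh\rho,\qquad D_k=(-\partial_\sigma)^k,\qquad m=\frac{n-1}2,\qquad f(\rho)=\frac{\rho}{\sinh\rho},$$
and define $\alpha_n$ by
$$K_n=(4\pi t)^{-n/2}e^{-m^2t-\rho^2/4t}\,\alpha_n .$$
We use the same letter for a radial function in any coordinate.

### Previous results

Bernstein [Be] conjectured that, for $\rho>0$,
$$\mathcal S_n:=\partial_\rho^2\log K_n-\coth\rho\,\partial_\rho\log K_n=\sinh^2\!\rho\;D_2\log K_n>0. \tag{1}$$
He proved this for $n\le3$ and showed that it yields a Huisken-type monotonicity formula. Zhang [Zh] proved (1) for all $n$. For odd $n$, that proof gives $\mathcal S_n\ge(\rho\coth\rho-1)/2t$. Bernstein and Bhattacharya [BB] used (1) to extend the monotonicity formula to Cartan–Hadamard manifolds. At first order, Yu and Zhao [YZ] proved $0\le-\partial_\rho\log\alpha_n\le m$.

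Millson's recursion shows that $K_n$ itself is completely monotone in $\sigma$. The representing measure is given by the Hartman–Watson function; see [MY], and see [De] for Damek–Ricci spaces. This gives another route to (1). However, complete monotonicity of $K$ does not determine the sign of $D_k\log K$ for $k\ge3$.

### New results

To my knowledge, the following four theorems are new.

**Theorem A (the optimal coordinate).** *For every $X$ and $t>0$ there is a finite positive measure $\mu_t$ without atoms such that*
$$K(t,\rho)=\int_{1/4t}^\infty e^{-\lambda\rho^2}\,\mu_t(d\lambda).$$
*In particular, for $\rho>0$,*
$$\partial_\rho^2\log K-\frac1\rho\,\partial_\rho\log K>0,\qquad -\partial_\rho\log K>\frac\rho{2t}. \tag{2}$$
*If $s(\rho)$ is a smooth coordinate with $s'>0$ on $(0,\infty)$, then $\log K$ is convex in $s$ for all $t$ if and only if $\rho^2$ is concave in $s$.*

Since $\coth\rho>1/\rho$, (2) implies (1).

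**Theorem B (all orders).** *For every $X$ and $t>0$ there is a positive measure $U_t$ on $[1,\infty)$, of infinite mass, such that*
$$-\partial_\sigma\log K=\int_{[1,\infty)}\frac{U_t(dy)}{\sigma+y}.$$
*Hence $K(t,\cdot)$ extends holomorphically and without zeros to $\Omega=\mathbb C\setminus(-\infty,-1]$, and*
$$D_k\log K>0\qquad\text{for all }k\ge1,\ \sigma>-1 .$$

Zhang's theorem is the case $k=2$, $X=\mathbb H^n$.

**Theorem C (monotonicity in the dimension).** *For $1\le n<N$, the function $(K_N/K_n)^{2/(N-n)}$ is a Stieltjes function of $1+\sigma$. For all $k\ge1$, $t>0$ and $\sigma>-1$,*
$$0<D_k\log K_N-D_k\log K_n<\frac{N-n}2\,\frac{(k-1)!}{(1+\sigma)^k}.$$

Let $\varphi_n={}_2F_1(m,m;\frac n2;\frac{1-\sigma}2)$ be the ground spherical function, so that $L\varphi_n=-m^2\varphi_n$. For $n=1,3$ one has $\alpha_n=f^m=\varphi_n$.

**Theorem D (optimal bounds).** *Let $k\ge1$, $t>0$ and $\sigma>-1$. For $n\ge4$,*
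$$m\,D_k\log f<D_k\log\alpha_n(t,\cdot)<D_k\log\varphi_n .$$
*For $n=2$ both inequalities are reversed. In all cases the middle term tends to $mD_k\log f$ as $t\to0$ and to $D_k\log\varphi_n$ as $t\to\infty$. Thus both bounds are optimal for every $n$, $k$ and $\sigma$.*

For example, for $n\ge3$ the case $k=2$ sharpens (1) to
$$\mathcal S_n\ge\frac{\rho\coth\rho-1}{2t}+\frac{n-1}2\Big(\coth^2\rho+\frac1{\sinh^2\rho}-\frac1{\rho^2}-\frac{\coth\rho}\rho\Big).$$
The second term cannot be increased at any $\rho$ by a quantity independent of $t$. Section 7 gives simpler bounds and applications to mean curvature flow.

## 2. Tools

### Heat kernels

We use four standard facts. Here $C(t)$ denotes a positive factor independent of $\rho$.

**(K1)** [DM], [ADY, p. 663]. With $\tau=\cosh(\rho/2)$,
$$K=C(t)\,(-\partial_\sigma)^{q/2}(-\partial_\tau)^{p/2}e^{-\rho^2/4t}.$$
For odd $q$, the last operator applied is
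$$(-\partial_\sigma)^{1/2}F=-\pi^{-1/2}\int_\sigma^\infty F'(s)(s-\sigma)^{-1/2}ds .$$

**(K2)** [DM]. In the variable $\sigma$,
$$K_n(t,\sigma)=C(t)\int_0^\infty K_{n+1}(t,\sigma+s)\,s^{-1/2}ds .$$

**(K3)** By the spherical inversion formula, $K_n(t,\rho)/K_n(t,0)\to\varphi_n(\rho)$ as $t\to\infty$. Also $\varphi_n\asymp(1+\rho)e^{-m\rho}$ for $\rho\geq0$, as one sees by letting $t\to\infty$ in [DM, Theorem 3.1].

**(K4)** [Do]. Bounded solutions of the heat equation on $[0,T]\times X$ are determined by their initial values.

### Stieltjes functions

A *Stieltjes function* is a finite function on $(0,\infty)$ of the form
$$\psi(z)=b+\int_{[0,\infty)}\frac{U(dy)}{z+y},\qquad b\ge0,\quad U\ge0 .$$
Equivalently, $\psi\geq0$ and $\psi$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with $\operatorname{Im}\psi\le0$ in the upper half-plane. The class is closed under finite pointwise limits [SSV, Chapters 2 and 7]. The integral formula shows that a family of Stieltjes functions bounded at one point of $(0,\infty)$ is locally bounded on the slit plane.

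**Lemma 1.** *Let $F$ be nonconstant and holomorphic on $\Omega$, and real on $(-1,\infty)$. Suppose $\operatorname{Im}F$ is bounded and nonpositive in the upper half-plane. Then $D_kF>0$ on $(-1,\infty)$ for all $k\ge1$.*

*Proof.* The Poisson representation of $\operatorname{Im}F$ gives
$$F(\sigma)=F(1)+\int_1^\infty\Big(\frac1{\sigma+y}-\frac1{1+y}\Big)\xi(y)\,dy,$$
where $\xi\ge0$ is bounded and not almost everywhere zero. Differentiate under the integral. ∎

### Hyperbolic complete monotonicity

A positive continuous function $g$ on $(0,\infty)$ is *HCM* if, for each $r>0$, the product $g(rv)g(r/v)$ is a completely monotone function of $v+1/v$. We use the following results of Bondesson [Bo, Chapter 5].

**(H1)** The functions $Cr^\nu$, $e^{-br}$, $e^{-b/r}$ and $e^{-b(\log r)^2}$ are HCM for $C,b>0$ and $\nu\in\mathbb R$. Products and positive finite pointwise limits of HCM functions are HCM.

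**(H2)** If $g_1,g_2$ are HCM, so is $\int_0^\infty g_1(r/s)g_2(s)\,ds/s$, provided it is finite.

**(H3)** If $g$ is HCM and $v(z)=\int_0^\infty e^{-zr}g(r)\,dr$ is finite for $z>0$, then $-v'/v$ is a Stieltjes function.

The last two are usually stated for probability densities: a product of independent variables with HCM densities has an HCM density, and an HCM density is a generalized gamma convolution. The forms above follow by multiplying by $e^{-\eta(r+1/r)}$, normalizing, and letting $\eta\downarrow0$.

## 3. Proof of Theorem A

Put $x=\rho^2$. Let $\mathcal G$ be the class of positive functions $F$ on $(0,\infty)$ such that $e^{x/4t}F(x)$ is completely monotone. By Bernstein's theorem, these are the Laplace transforms of nonzero positive measures on $[1/4t,\infty)$.

The class $\mathcal G$ contains $e^{-x/4t}$. It is preserved by $-\partial_x$, by the shifts $F(x)\mapsto F(x+y)$ with $y>0$, by multiplication by positive completely monotone functions, and by convergent positive mixtures. We show that the three operators in (K1) also preserve it.

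First,
$$-\partial_\sigma=2f(\rho)(-\partial_x),\qquad-\partial_\tau=8f(\rho/2)(-\partial_x),\qquad f(\rho)=\prod_{j\ge1}\Big(1+\frac x{j^2\pi^2}\Big)^{-1}.$$
Both multipliers are therefore completely monotone in $x$.

Second,
$$(-\partial_\sigma)^{1/2}F=\pi^{-1/2}\int_0^\infty(-\partial_xF)(x+y)\,\big(\cosh\sqrt{x+y}-\cosh\sqrt x\big)^{-1/2}dy .$$
The identity $\cosh s-\cosh\rho=2\sinh\frac{s+\rho}2\sinh\frac{s-\rho}2$ and the product formula for $\sinh$ give
$$\cosh\sqrt{x+y}-\cosh\sqrt x=\frac y2\prod_{j\ge1}\Big(1+\frac{2x+y}{2j^2\pi^2}+\frac{y^2}{16j^4\pi^4}\Big).$$
Each factor is affine in $x$ with positive coefficients. So the power $-\frac12$ of this product is completely monotone in $x$. It follows that $K\in\mathcal G$.

The representing measure is finite because $K(t,0)<\infty$. Each multiplier above contains a factor $(1+bx)^{-\delta}$ with $b,\delta>0$. Such a factor convolves the measure with a gamma density, so the resulting measure has no atoms.

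Now $-\partial_x\log K$ and $\partial_x^2\log K$ are the mean and variance of an atomless probability measure on $[1/4t,\infty)$. Since $\partial_\rho^2-\rho^{-1}\partial_\rho=4\rho^2\partial_x^2$, this proves (2).

Finally, $\log K$ is convex and decreasing in $x$. It is therefore convex in $s$ whenever $x$ is concave in $s$. The converse follows from Varadhan's formula $\rho^2=-\lim_{t\to0}4t\log K$. ∎

## 4. Proof of Theorem B

We transfer the heat flow to a Schrödinger operator with exponential potential and show that its kernel is HCM. The connection with this operator is classical [MY], and the Bessel kernel used below also occurs in Demni's formula [De].

**Step 1: intertwining.** Put $z=(1+\sigma)/2$, $a=\frac p4+\frac q2$ and $c=\frac{q+1}2$. Then
$$L=z(z-1)\partial_z^2+\big((2a+1)z-c\big)\partial_z=(z\partial_z+a)^2-a^2-(z\partial_z^2+c\,\partial_z).$$
For $z>0$ and $x\in\mathbb R$, define
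$$\kappa(w)=\int_0^\infty e^{-sw-1/s}s^{c-2}ds,\qquad G(z,x)=e^{ax}\kappa(ze^x).$$
Integrating $\partial_s(s^ce^{-sw-1/s})$ over $(0,\infty)$ gives $w\kappa''+c\kappa'=\kappa$. Hence
$$(z\partial_z^2+c\,\partial_z)G=e^xG,\qquad (z\partial_z+a)G=\partial_xG,$$
and so
$$L_zG=(\partial_x^2-e^x-a^2)G. \tag{3}$$

Let $B$ be Brownian motion with generator $\partial_x^2$. Let $P_t(x,y)$ be the Feynman–Kac kernel of the operator on the right of (3). Set
$$v_x(t,z)=\mathbb E_x\Big[e^{-\int_0^t(e^{B_s}+a^2)ds}\,G(z,B_t)\Big]=\int_{\mathbb R}P_t(x,y)\,G(z,y)\,dy .$$
Every derivative of $G(z,y)$ is $O(e^{C|y|})$, locally uniformly in $z>0$. We may therefore differentiate under the expectation, and Itô's formula together with (3) gives $\partial_tv_x=Lv_x$.

The function $z\geq1$ is smooth on $X$, and $v_x$ is positive and decreasing in $z$. So $v_x$ is a solution of the heat equation on $X$ that is bounded on bounded time intervals. By (K4),
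$$v_x(t,\cdot)=e^{t\Delta}G(\cdot,x). \tag{4}$$

**Step 2: the function $R\mapsto P_t(x,\log R)$ is HCM.** Let $g_t$ be the centred Gaussian density of variance $2t$. By dominated convergence under the law of the Brownian bridge,
$$P_t(x,y)=e^{-a^2t}\lim_{N\to\infty}\int_{\mathbb R^{N-1}}\prod_{j=1}^N g_{t/N}(y_j-y_{j-1})\,e^{-(t/N)e^{y_j}}\;dy_1\cdots dy_{N-1},$$
where $y_0=x$ and $y_N=y$.

In the variable $R=e^y$, each approximant is built from the HCM function $g_{t/N}(\log R-x)$ by two operations. One is multiplication by $e^{-tR/N}$. The other is multiplicative convolution with $g_{t/N}(\log R)$. By (H1) and (H2), the approximants and their positive limit are HCM.

**Step 3: the function $\psi_x=-\partial_z\log v_x(t,z)$ is Stieltjes.** Substituting $r=sR$ in the integral for $\kappa(zR)$ gives
$$v_x(t,z)=\int_0^\infty e^{-zr}\Big[r^{c-2}\int_0^\infty e^{-R/r}R^{a+1-c}P_t(x,\log R)\frac{dR}R\Big]dr .$$
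The bracket is finite because $P_t(x,y)\le g_t(y-x)$. It is HCM by Step 2, (H1) and (H2). Now apply (H3).

**Step 4: the limit $x\to+\infty$.** Laplace's method gives $\kappa(w)\asymp w^{1/4-c/2}e^{-2\sqrt w}$ for $w\ge1$. Thus, uniformly for $x\ge0$ and $z\ge1$,
$$\frac{G(z,x)}{G(1,x)}\asymp z^{1/4-c/2}\exp\big(-2e^{x/2}(\sqrt z-1)\big).$$
Put $N_x=\int_XG(\cdot,x)$. The probability densities $G(\cdot,x)/N_x$ converge weakly to the point mass at the origin. The heat kernel is bounded and continuous, so (4) gives $v_x(t,z)/N_x\to K(t,z)$ for $z\ge1$. Therefore
$$\int_1^z\psi_x\longrightarrow\log\frac{K|_{z=1}}{K(t,z)}\qquad(z\geq1).$$

In particular $\psi_x(2)\le\int_1^2\psi_x$ stays bounded. By Montel's theorem, a subsequence converges locally uniformly on the slit plane to a Stieltjes function
$$\psi(z)=b+\int\frac{U(dy)}{z+y},$$
and $\psi=-\partial_z\log K$ for $z\ge1$.

Theorem A gives $C^{-1}e^{-C\rho^2}\le K\le Ce^{-\rho^2/4t}$ for some $C$ depending on $t$. If $b>0$, then $K=O(e^{-bz})$, which contradicts the lower bound. If $U$ has finite mass $M$, then $K\ge C'z^{-M}$ with $C'>0$, which contradicts the upper bound.

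Returning to the variable $\sigma$ gives the stated representation. Integrating it extends $\log K$ to $\Omega$. Differentiating it gives
$$D_k\log K=(k-1)!\int(\sigma+y)^{-k}\,U_t(dy)>0.\qquad∎$$

## 5. Proof of Theorem C

All logarithms below are the branches on $\Omega$ that are real on $(-1,\infty)$. We prove
$$0<\operatorname{Im}\log\frac{K_n}{K_N}<\frac{N-n}2\arg(1+\sigma)\qquad(\operatorname{Im}\sigma>0). \tag{5}$$
By summation it suffices to take $N=n+1$.

Use the variable $z=(1+\sigma)/2$. Let $F=K_{n+1}(t,\cdot)$, $\psi=-F'/F$ and $\chi=1/\psi$. By Theorem B, $\psi(\zeta)=\int(\zeta+y)^{-1}U(dy)$, where $U$ has infinite mass and hence unbounded support. So $\chi$ is holomorphic on the slit plane, and
$$0<\arg\chi(\zeta)<\arg\zeta\qquad(\operatorname{Im}\zeta>0). \tag{6}$$

If $|\arg\zeta|\le\omega<\pi$, the numbers $(\zeta+y)^{-1}$ lie in a sector of opening $\omega$. Hence $|\psi(\zeta)|\ge\cos(\omega/2)\,\psi(|\zeta|)$. Also $r\psi(r)\to\infty$ as $r\to\infty$. Together these give
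$$|\chi(\zeta)|\le|\zeta|+C_\omega\qquad(|\arg\zeta|\le\omega). \tag{7}$$

Consider the flow $\partial_\theta Z_\theta=\chi(Z_\theta)$ with $Z_0=z$.

- If $z>0$, then $Z_\theta$ increases to $\infty$.
- If $\operatorname{Im}z>0$, then (6) shows that $\operatorname{Im}Z_\theta$ increases and $\arg Z_\theta$ decreases. The velocity thus stays in the convex sector $0<\arg\zeta<\arg z$, and so does $Z_\theta-z$ for $\theta>0$.
- The case $\operatorname{Im}z<0$ is symmetric.

By (7), the flow exists for all $\theta\ge0$, and $|Z_\theta|=O(e^\theta)$ locally uniformly in $z$. It depends holomorphically on $z$. Consequently
$$R(z)=2\int_0^\infty e^{-\theta}(Z_\theta-z)^{1/2}d\theta$$
is holomorphic on the slit plane and satisfies $0<\arg R(z)<\frac12\arg z$ in the upper half-plane.

Along the flow, $F(Z_\theta)=e^{-\theta}F(z)$. For $z\ge1$, substitute $s=Z_\theta-z$ and integrate by parts to obtain
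$$\int_0^\infty F(z+s)\,s^{-1/2}ds=F(z)R(z).$$
By (K2) and analytic continuation, $K_n/K_{n+1}$ is a positive multiple of $R$. This proves (5).

The Stieltjes property follows from (5) and the characterization in Section 2. The two inequalities follow from Lemma 1, applied to
$$\log\frac{K_N}{K_n}\qquad\text{and}\qquad\log\frac{K_n}{K_N}-\frac{N-n}2\log(1+\sigma).\qquad∎$$

## 6. Proof of Theorem D

Fix $n=2$ or $n\ge4$. Write $\varphi=\varphi_n$, $\gamma=m(m-1)$, $\varepsilon=\operatorname{sgn}\gamma$ and $Q=\gamma/\sinh^2\rho$. Primes now denote $\rho$-derivatives.

The map $\rho\mapsto\cosh\rho$ sends the strip $|\operatorname{Im}\rho|<\pi$ onto $\Omega$. It sends the half-strip
$$\Pi=\{\rho=u+iy:\ u>0,\ 0<y<\pi\}$$
conformally onto the upper half-plane. By Lemma 1, our task is to compare the imaginary parts of $\log\alpha_n$, $m\log f$ and $\log\varphi$ on $\Pi$.

### 6.1. The equation in the complex domain

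Apply (5) to the pairs of dimensions $(1,n)$ and $(1,3)$. On $\Pi$ this gives
$$-m\pi<\operatorname{Im}\log\alpha_n<0,\qquad-\pi<\operatorname{Im}\log f<0. \tag{8}$$
So the functions $\log\alpha_n(t,\cdot)-\log\alpha_n|_{\rho=0}$ form a normal family on $\Omega$. By (K3) and Vitali's theorem, they converge locally uniformly to $\log\varphi$ as $t\to\infty$. This proves the large-time limit in Theorem D. It also shows that $\varphi$ has no zeros in $\Omega$, and that $-m\pi\le\operatorname{Im}\log\varphi\le0$ on $\Pi$.

For $t$ in a compact subset of $(0,\infty)$, the functions $-\partial_\sigma\log K_n$ are bounded at $\sigma=1$. By Theorem B they are then locally bounded on $\Omega$. Vitali's theorem shows that $\log K_n$ and its $\sigma$-derivatives are jointly continuous on $(0,\infty)\times\Omega$. The identity $K_n(t_2)-K_n(t_1)=\int_{t_1}^{t_2}LK_n\,dt$ extends to $\Omega$ by analytic continuation. So the heat equation holds there.

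Let $g$ be either $f^m$ or $\varphi$, and put
$$\ell=\log(\alpha_n/g),\qquad\Phi=g\sinh^m\rho,\qquad\beta=\Phi'/\Phi .$$
The function $\ell$ is real on both coordinate axes of the strip, and $\operatorname{Im}\ell$ is bounded on $(0,\infty)\times\Pi$.

The function $v=e^{m^2t}K_n\sinh^m\rho$ solves $v_t=v''-Qv$. Substituting $v=C(t)e^{-\rho^2/4t}\Phi e^\ell$ gives
$$\ell_t=\ell''+\ell'^2+\Big(2\beta-\frac\rho t\Big)\ell'+W+r(t), \tag{9}$$
where $r(t)$ is real and $W=\Phi''/\Phi-Q-\rho\beta/t$. After absorbing real functions of $t$ into $r$, the two cases are as follows.

- For $g=f^m$, we have $\beta=m/\rho$ and $W=\gamma V$, where $V=\rho^{-2}-\sinh^{-2}\rho$.
- For $g=\varphi$, we have $\Phi''=Q\Phi$ and $W=-\rho\beta/t$.

### 6.2. A maximum principle

**Lemma 2.** *Choose a sign and put $h=\pm\operatorname{Im}\ell$. Fix $T>0$ and $0<b<\pi$. Let $\Gamma_b=\{u+ib:u>0\}$ and*
$$M=\sup\{\sqrt t\,h(t,u+iy):\ 0<t\le T,\ u\ge0,\ 0\le y\le b\}.$$
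*Suppose that $M>0$ and that $\beta$ is bounded on $\Gamma_b$. Suppose also that $\operatorname{Im}\beta\le b/(16T)$ at every point of $(0,T]\times\Gamma_b$ where $\sqrt t\,h\ge M/2$. Then*
$$M\le4\sup_{(0,T]\times\Gamma_b}\big(\pm t^{3/2}\operatorname{Im}W\big).$$

*Proof.* Let $w=\sqrt t\,h-\eta u$ with $\eta>0$ small. Since $h$ is bounded, $w$ attains a maximum $M_\eta>M/2$ on the set defining $M$. Moreover $M_\eta\to M$ as $\eta\to0$.

At each time, $w-M_\eta y/b$ is harmonic in the half-strip of height $b$. It is nonpositive on the three sides and for large $u$, hence everywhere. So the maximum point lies on $\Gamma_b$, and at that point
$$\sqrt t\,h_y\ge M_\eta/b,\qquad\sqrt t\,h_u=\eta,\qquad h_{uu}\le0,\qquad\tfrac12h+th_t\ge0 .$$

The Cauchy–Riemann equations give $\ell'=\pm(h_y+ih_u)$. The imaginary part of (9) therefore reads
$$h_t=h_{uu}\pm2h_uh_y+\Big(2\operatorname{Re}\beta-\frac ut\Big)h_u+\Big(2\operatorname{Im}\beta-\frac yt\Big)h_y\pm\operatorname{Im}W .$$
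Insert this in $\sqrt t\,(\frac12h+th_t)\geq 0$ to get
$$0\le\frac{M_\eta-\eta u}2+2\eta t|\beta|-\big(b-2\eta\sqrt t-2t\operatorname{Im}\beta\big)\sqrt t\,h_y\pm t^{3/2}\operatorname{Im}W .$$
For small $\eta$, the factor in parentheses is at least $3b/4$. Hence
$$M_\eta/4\le2\eta T\sup_{\Gamma_b}|\beta|\pm t^{3/2}\operatorname{Im}W.$$
Let $\eta\to0$. ∎

We also need the following Phragmén–Lindelöf principle.

**(PL)** Let $H$ be harmonic on $\Pi$ and continuous on its closure, except possibly at the corners $0$ and $i\pi$. Suppose that $H\le0$ on the three open sides, that $H\to0$ at infinity, and that $H=O(1/\text{distance})$ at the corners. Then $H\le0$.

Indeed, in the $\sigma$ half-plane the singularities are $O(|\sigma\pm1|^{-1/2})$. Subtract $\eta\sum_\pm\operatorname{Re}\,(-i(\sigma\pm1))^{-3/4}$, apply the maximum principle, and let $\eta\to0$.

### 6.3. Comparison with $f^m$

We have
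$$V=\frac1{2(\sigma+1)}+\Big[\frac1{\rho^2}-\frac1{2(\sigma-1)}\Big].$$
The first term has negative imaginary part on $\Pi$. The bracket is continuous on $\overline\Pi$, vanishes at infinity, and is real on the bottom and left sides. On the top side its imaginary part is $\operatorname{Im}\rho^{-2}\le0$. By (PL), $\operatorname{Im}V\le0$ on $\Pi$.

Here $\beta=m/\rho$ is bounded on $\Gamma_b$ and has negative imaginary part, so Lemma 2 applies for all $b$ and $T$. Take $h=\varepsilon\operatorname{Im}\ell$. Since $\varepsilon\operatorname{Im}W\le0$, the case $M>0$ is impossible. Thus
$$\varepsilon\operatorname{Im}\log(\alpha_n/f^m)\le0\quad\text{on }\Pi. \tag{10}$$

Applying Lemma 2 with both signs also gives
$$|\operatorname{Im}\ell(T,u+iy)|\le4T|\gamma|\sup_{\Gamma_b}|V|\qquad(0\le y\le b).$$
So $\operatorname{Im}\ell(T,\cdot)\to0$ locally uniformly on $\Omega$ as $T\to0$. Hence $D_k\ell\to0$ for every $k\geq1$, which is the small-time limit in Theorem D.

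### 6.4. Comparison with $\varphi$

Now let $g=\varphi$.

**Lemma 3.** *The function $\beta$ is bounded on each $\Gamma_b$, and the following hold.*

1. *$\varepsilon\operatorname{Im}(\rho\beta)\le0$ on $\Pi$, and $\rho\beta$ is not constant.*
2. *If $n\ge4$, then $\operatorname{Im}\beta\le0$ on $\Pi$.*
3. *For each $\delta>0$, $\ \limsup_{b\uparrow\pi}\sup_{u\ge\delta}\operatorname{Im}\beta(u+ib)\le0$.*

*Proof.* **Behaviour at infinity and at the corners.** The solution $\Phi$ of $\Phi''=Q\Phi$ continues holomorphically to $\operatorname{Re}\rho>0$. In the variable $e^{-2\rho}$, the equation has a regular singular point at $0$ with double exponent $0$. Thus
$$\Phi=\rho A_1(e^{-2\rho})+A_2(e^{-2\rho}),$$
where $A_1,A_2$ are convergent power series with real coefficients. By (K3), $A_1(0)>0$. Rescaling $\Phi$ does not change $\beta$, so we may assume
$$\Phi=\rho-d+O(|\rho|e^{-2u})\qquad(u\to\infty,\ 0\le y\le\pi),$$
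with $d$ real. This expansion may be differentiated.

Therefore $\beta\to0$ and $\rho\beta\to1$ at infinity, and $\beta$ is bounded on $\Gamma_b$. Since $\rho\beta\to m\ne1$ at $0$, the function $\rho\beta$ is not constant. The two corners are regular singular points with real exponents $m$ and $1-m$, so $\beta=O(1/\text{distance})$ there.

On $(0,\infty)$ we have $\Phi(0+)=0$, $\varepsilon\Phi''>0$ and $\Phi'\to1$. Hence $d=\int_0^\infty(1-\Phi')\,d\rho$ satisfies $\varepsilon d>0$.

**The top side.** For $\rho=u+i\pi$, the potential $Q=\gamma/\sinh^2u$ is real. So $\operatorname{Im}(\Phi'\overline\Phi)$ is constant, and the expansion shows that it equals $-\pi$. Put $Y(u)=|\Phi|^2$ and $E(u)=|\Phi'|^2$. Then $Y>0$, and
$$\operatorname{Im}\beta=-\frac\pi Y,\qquad\operatorname{Im}(\rho\beta)=\frac\pi{2Y}(Y'-2u). \tag{11}$$
Direct computation gives
$$E=\frac{Y'^2+4\pi^2}{4Y},\qquad E'=QY',\qquad Y''=2E+2QY,\qquad Y'''=4Q\,(Y'-Y\coth u).$$
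As $u\to\infty$, we have $Y\sim u^2$, $Y'-2u\to-2d$, $Y''\to2$ and $E\to1$.

We claim that $Y'<Y\coth u$ for all $u>0$. This holds for large $u$. If it fails somewhere, let $u_0$ be the largest point of equality.

- Suppose $n\ge4$. Then $Y$ is convex and $Y'(u_0)>0$. So $E$ increases on $[u_0,\infty)$, and $E(u_0)\le1$. But $E(u_0)\ge(Y^2+4\pi^2)/(4Y)\ge\pi$.
- Suppose $n=2$. Then $Q=-1/(4\sinh^2u)$, so $Y'''>0$ on $(u_0,\infty)$ and $Y''(u_0)<2$. But $Y''(u_0)=Y/2+2\pi^2/Y\ge2\pi$.

Both cases are contradictory, which proves the claim. It follows that $\varepsilon Y'''<0$, and hence $\varepsilon(Y''-2)>0$. So $\varepsilon(Y'-2u)$ increases to $-2\varepsilon d<0$. By (11), $\varepsilon\operatorname{Im}(\rho\beta)<0$ on the top side.

**Conclusion.** On the other two sides $\rho\beta$ is real, so (PL) gives statement 1.

For statement 2, put $\phi(y)=\varphi|_{\rho=iy}\sin^my$. This function is positive on $(0,\pi)$, vanishes at $0$, and satisfies $\phi''=\gamma\phi/\sin^2y>0$. Thus $\phi'>0$, and $\operatorname{Im}\beta(iy)=-\phi'/\phi<0$. Also $\operatorname{Im}\beta$ vanishes on the bottom side and is negative on the top side by (11). Apply (PL).

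Statement 3 follows from (11) and the uniform continuity of $\beta$ on $\{u\ge\delta,\ 0\le y\le\pi\}$. ∎

Take $h=-\varepsilon\operatorname{Im}\ell$. By Lemma 3(1), the corresponding source term satisfies
$$-\varepsilon\operatorname{Im}W=\varepsilon\operatorname{Im}(\rho\beta)/t\le0.$$
For $n\ge4$, Lemma 2 and Lemma 3(2) give $h\le0$.

For $n=2$, (8) gives $h\le-\operatorname{Im}\log\varphi\in[0,\pi/2]$ at all times. As $z=(1+\sigma)/2\to0$,
$$\varphi={}_2F_1(\tfrac12,\tfrac12;1;1-z)=-\pi^{-1}\log z+O(1).$$
So $\operatorname{Im}\log\varphi\to0$ as $\rho\to i\pi$ in $\Pi$.

Suppose that $M_0=\sqrt T\,h(T,\rho_0)>0$ for some $T>0$ and $\rho_0\in\Pi$. Then $M\ge M_0$ whenever $b>\operatorname{Im}\rho_0$. Choose $\delta>0$ so that $\sqrt t\,h<M_0/2$ for $t\le T$ and $|\rho-i\pi|<2\delta$. For $b$ close to $\pi$, every point of $(0,T]\times\Gamma_b$ with $\sqrt t\,h\ge M/2$ then has $u\ge\delta$. By Lemma 3(3), the hypothesis of Lemma 2 holds for $b$ close enough to $\pi$. That lemma gives $M\le0$, a contradiction.

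In all cases, therefore,
$$\varepsilon\operatorname{Im}\log(\varphi/\alpha_n)\le0\quad\text{on }\Pi. \tag{12}$$

### 6.5. Strictness

Suppose that, for either choice of $g$, the function $\ell(t_0,\cdot)$ is constant for some $t_0$. Then $\operatorname{Im}\ell(t_0,\cdot)=0$. By (10) or (12), $\operatorname{Im}\ell$ has one sign on $(0,\infty)\times\Pi$, so $\operatorname{Im}\ell_t(t_0,\cdot)=0$ as well. Equation (9) then forces $\operatorname{Im}W(t_0,\cdot)\equiv0$. This is impossible, since neither $V$ nor $\rho\beta$ is constant.

Lemma 1, applied to (10) and (12), now gives the strict inequalities of Theorem D. ∎

## 7. Consequences

**Corollary 4.** *For $n\ge3$, $k\ge1$ and $t>0$,*
$$\frac{n-1}4\,\frac{(k-1)!}{(1+\sigma)^k}<D_k\log\alpha_n<\frac{n-1}2\,\frac{(k-1)!}{(1+\sigma)^k}.$$
*In particular, for $\rho>0$,*
$$\frac{n-1}4\tanh^2\frac\rho2<\mathcal S_n-\frac{\rho\coth\rho-1}{2t}<\frac{n-1}2\tanh^2\frac\rho2 .$$

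*Proof.* The upper bound is Theorem C for the dimensions $1$ and $n$. For the lower bound, write
$$\log f(\rho)=-\tfrac12\log\tfrac{1+\sigma}2+\log f(\rho/2).$$
By (8) and Lemma 1, $D_k\log f(\rho/2)>0$. Now use Theorem D when $n\geq4$, and $\alpha_3=f$ when $n=3$. The second display is the case $k=2$ multiplied by $\sinh^2\rho$. ∎

**Corollary 5.** *Let $\Sigma_t$, $t<t_0$, be a mean curvature flow of closed submanifolds of codimension $j$ in $X$. Let $\rho$ be the distance to a fixed point.*

*(a) If $X=\mathbb H^{n+j}$ with $n\ge3$, and $\Psi=K_n(t_0-t,\rho)$, then*
$$\frac d{dt}\int_{\Sigma_t}\Psi\le-\int_{\Sigma_t}\Big(|\mathbf H-\nabla^\perp\log\Psi|^2+\Big[\frac{\rho\coth\rho-1}{2(t_0-t)}+\frac{n-1}4\tanh^2\frac\rho2\Big]|\nabla^\perp\rho|^2\Big)\Psi .$$

*(b) Let $X$ be a quaternionic hyperbolic space ($q=3$) or the octonionic hyperbolic plane ($q=7$), and let $j<q$. Then $\int_{\Sigma_t}K_{p,q-j}(t_0-t,\rho)$ is nonincreasing.*

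In (b), the pair $(p,q-j)$ belongs to a Damek–Ricci space, obtained by restricting the Clifford action to a subspace of the centre. On these spaces the formula of [BB] uses instead the kernel of constant curvature $-\frac14$.

*Proof.* In both cases put $\Psi=K_{p,q-j}(t_0-t,\rho)=e^F$. Then
$$(\partial_t+\Delta_X)\Psi=j\coth\rho\,F_\rho\Psi .$$
Let $\nu_1,\dots,\nu_j$ be an orthonormal normal frame. The standard first variation identity [Ha], [Be] gives
$$\frac d{dt}\int_{\Sigma_t}\Psi=-\int_{\Sigma_t}\Big(|\mathbf H-\nabla^\perp F|^2+\sum_i\nabla^2F(\nu_i,\nu_i)-j\coth\rho\,F_\rho\Big)\Psi .$$
The curvature of $X$ is at least $-1$, so $\nabla^2\rho\le\coth\rho\,(g_X-d\rho^2)$. Since $F_\rho\le0$,
$$\sum_i\nabla^2F(\nu_i,\nu_i)-j\coth\rho\,F_\rho\ge(F_{\rho\rho}-\coth\rho\,F_\rho)\,|\nabla^\perp\rho|^2 .$$
Part (a) follows from Corollary 4, and part (b) from Theorem A. ∎
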